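# An elementary proof that the adiabatic deformation computes the analytic index of a singular foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulidakis and Skandalis proved that the analytic index of a singular foliation is the $KK$-class of its adiabatic deformation. We give a simpler proof, valid for any atlas and without compactness assumptions. It uses neither the pseudodifferential calculus of the adiabatic foliation, nor its holonomy groupoid, nor the disintegration theorem. The analytic step is one mean value estimate for mollifiers. The $KK$-theoretic step is the homotopy between the two endpoint evaluations on an interval.

## 1. The theorem

Let $(M,\mathcal F)$ be a singular foliation: $\mathcal F$ is a locally finitely generated module of compactly supported vector fields on $M$, closed under brackets. Fix an atlas $\mathcal U$ of bi-submersions, and let $I=C^*(M,\mathcal F)$ be its full $C^*$-algebra. Statements in $KK$-theory carry the usual separability conventions.

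Let $\mathcal F^*=\bigsqcup_x\mathcal F_x^*$ be the cotangent space of the foliation. Fix a continuous fibrewise norm $|\xi|$, and put $S=\{|\xi|=1\}$. The pseudodifferential operators of order zero give an extension [AS2]
$$0\to I\to\Psi\xrightarrow{\ \sigma\ }B\to0,$$
where $B$ is a quotient of $C_0(S)$. Let $m:C_0(M)\to\Psi$ be the action by multiplication. The mapping cone
$$C_\sigma=\{(z,P)\in C_0([0,\infty),B)\times\Psi:\ z(0)=\sigma(P)\}$$
receives two homomorphisms:
$$e:I\to C_\sigma,\quad e(c)=(0,c);\qquad \varphi:C_0(\mathcal F^*)\to C_\sigma,\quad \varphi(u)=(z_u,m(u|_M)).$$
Here $z_u(\rho)$ is the image in $B$ of the function $\xi\mapsto u(\rho\xi)$ on $S$. The **analytic index** is $\operatorname{ind}_a=[\varphi]\otimes[e]^{-1}$.

The **adiabatic foliation** $\mathcal{TF}$ on $M\times\mathbb R$ is generated by the fields $tX$ with $X\in\mathcal F$, where $t$ is the coordinate on $\mathbb R$. Let $A$ be the restriction of its $C^*$-algebra to $t\in[0,1]$. Its atlas and the evaluations $\operatorname{ev}_t(a)=a_t$ are constructed in §4.

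**Theorem** (Androulidakis–Skandalis [AS3]).

(i) *There is an exact sequence*
$$0\to C_0((0,1],I)\to A\xrightarrow{\operatorname{ev}_0}C_0(\mathcal F^*)\to0 .$$

(ii) *In $KK(C_0(\mathcal F^*),I)$ we have $\operatorname{ind}_a=[\operatorname{ev}_0]^{-1}\otimes[\operatorname{ev}_1]$.*

### Previous proofs

The result is due to Connes for closed manifolds [C, II.5] and to Monthubert–Pierrot for Lie groupoids [MP]. The only proof I know for singular foliations is that of [AS3].

That proof first shows that deformations to the normal cone of bi-submersions are bi-submersions. It then determines the holonomy groupoid of $\mathcal{TF}$ and deduces (i) from the disintegration theorem of [AS1]. For (ii), it restricts the pseudodifferential extension *of $\mathcal{TF}$* to $[0,1]$, identifies its fibre at $0$, and compares the resulting mapping cones. The later account for Lie groupoids in [DS3, §3.3] also rests on this naturality argument.

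### What is new

The new contribution is the proof. We deduce (ii) from a statement about $*$-homomorphisms, Proposition 1, whose only analytic input is the mean value theorem. We deduce (i) from Schur's lemma and the Fourier transform on $\mathbb R^n$.

No result of [AS3] is used. From [AS1, AS2] we take the constructions needed to state the theorem and three local facts about bi-submersions. These are listed in §3.

Several ideas are borrowed.

- The homomorphism in Proposition 1 is a mapping cone version of the Connes–Higson construction [CH]. Manuilov [Ma] compared that construction with semiclassical quantization on a closed manifold.
- Writing pseudodifferential operators as integrals over the adiabatic parameter is due, for Lie groupoids, to Debord–Skandalis [DS1]; see also [DS2]. A version of Lemma 3 at a fixed scale appears in [DS1].
- Localizing irreducible representations at points of $M\times\{0\}$ is an idea of [AS3].

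## 2. Reduction to one homomorphism

For a $C^*$-algebra $E$, put $E_\infty=C_b((0,1],E)/C_0((0,1],E)$, and write $[d_t]$ for the class of a family $(d_t)$. We regard $E$ as the constant families, and $I_\infty$ as an ideal in $\Psi_\infty$. Part (i) gives a homomorphism
$$\alpha:C_0(\mathcal F^*)\to I_\infty,\qquad \alpha(a_0)=[a_t]\quad(a\in A).$$

**Proposition 1.** *There is a $*$-homomorphism $\beta:C_\sigma\to I_\infty$ such that $\beta\circ\varphi=\alpha$ and $\beta(e(c))=c$ for all $c\in I$.*

We use two standard facts. Extensions with separable commutative quotient are semi-split [CE], and semi-split extensions give six-term exact sequences in $KK$ [CS]. In particular $[e]$ and $[\operatorname{ev}_0]$ are invertible, since the cokernel of $e$ and the kernel of $\operatorname{ev}_0$ are contractible.

**Proof of (ii), given (i) and Proposition 1.** Form the pull-back
$$D=\{(d,y)\in C_b((0,1],I)\times C_\sigma:\ [d_t]=\beta(y)\},$$
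with maps $q(d,y)=y$ and $\varepsilon(d,y)=d_1$.

The ideal $J=q^{-1}(e(I))$ consists of the pairs $(d,e(c))$ with $d_t\to c$ as $t\to0$. Thus $J=C([0,1],I)$. The quotient $D/J=C_0([0,\infty),B)$ is commutative and contractible, so the inclusion $J\to D$ is a $KK$-equivalence.

On $J$, the maps $q$ and $e\circ\varepsilon$ are $e$ composed with evaluation at $0$ and at $1$. They are homotopic, so $[q]=[e\circ\varepsilon]$ in $KK(D,C_\sigma)$.

Since $\beta\circ\varphi=\alpha$, the formula $a\mapsto((a_t),\varphi(a_0))$ defines a homomorphism $A\to D$. Composing with it gives
$$[\varphi\circ\operatorname{ev}_0]=[e\circ\operatorname{ev}_1],$$
which is (ii). ∎

We prove (i) in §4 and Proposition 1 in §5.

## 3. Background

**Bi-submersions** ([AS1, §§2–3], [AS2, §2]). A bi-submersion is a manifold $W$ with submersions $r,s:W\to M$ such that
$$r^{-1}\mathcal F=s^{-1}\mathcal F=C_c^\infty(W;\ker ds)+C_c^\infty(W;\ker dr).$$
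Morphisms are smooth maps commuting with $r$ and $s$. Bi-submersions are inverted by exchanging $r$ and $s$, and composed by fibre product. A bi-submersion is *adapted* to an atlas if it has a local morphism into the atlas at every point. An *identity bisection* is a submanifold on which $r$ and $s$ agree and are étale.

We use the following local facts.

**(B1)** Suppose $X_1,\dots,X_n\in\mathcal F$ induce a basis of $\mathcal F_x$. For a small neighbourhood $O$ of $x$ and small $\delta>0$, they generate $\mathcal F$ over $O$, and
$$U=O\times\{v\in\mathbb R^n:|v|<\delta\},\qquad s(y,v)=y,\qquad r(y,v)=\exp(v\cdot X)(y)$$
is a bi-submersion adapted to every atlas. We call it a *chart at $x$*. The coordinates $\xi(X_j)$ embed $\mathcal F^*|_O$ as a closed subset of $O\times\mathbb R^n$.

**(B2)** Given points of two identity bisections lying over the same point of $M$, there is a local morphism carrying the first point to the second and the first bisection into the second.

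**(B3)** A morphism into a bi-submersion of dimension $\dim M+\dim\mathcal F_x$ is a submersion at every point of $s^{-1}(x)$.

**The $C^*$-algebra** [AS1, §4]. A *kernel* on an adapted $W$ is a smooth compactly supported half-density $k$ on $\ker ds\oplus\ker dr$. The convolution algebra is spanned by elements $Q_W(k)$, linear in $k$, subject to
$$Q_W(k)=Q_{W'}(\mu_!k)$$
for submersive morphisms $\mu:W\to W'$. Here $\mu_!$ is integration along the fibres. The product is $Q_W(k)Q_{W'}(k')=Q_{W\circ W'}(k\otimes k')$, and the adjoint comes from inversion and complex conjugation. A function $g$ on $M$ acts on the left through $g\circ r$ and on the right through $g\circ s$.

The quotients of $\ker ds$ and $\ker dr$ by their intersection are tangent spaces to leaves. A Riemannian metric on $M$ therefore turns $k$ into densities on the $s$-fibres and on the $r$-fibres. Let $\|k\|_1$ be the supremum of their $L^1$-norms. The full $C^*$-algebra is the completion for all $*$-representations $\pi$ with $\|\pi(Q_Wk)\|\le\|k\|_1$. The conversion factors are locally bounded [AS1, Lemma 4.7], so
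$$\|Q_W(k)\|\le C_K\sup|k|\quad\text{for $k$ supported in a compact set }K\subset W.\tag{1}$$
We call elements of the convolution algebra, and their images, *smooth*.

On a chart, both $\ker ds$ and $\ker dr$ project isomorphically onto $\mathbb R^n$. We use $|dv|$ to identify kernels with functions. For $f\in C_c^\infty(O\times\mathbb R^n)$, put
$$\hat f(y,\eta)=\int e^{-iv\cdot\eta}f(y,v)\,dv.$$
We also write $\hat f$ for its restriction to $\mathcal F^*|_O$, extended by zero. As the chart varies, these functions span a dense subspace of $C_0(\mathcal F^*)$. We use the same Fourier convention for symbols.

**Pseudodifferential operators** [AS2, §§3, 5]. Let $K$ be a compactly supported distribution on a chart $U$ whose Fourier transform in $v$ is a classical symbol of order zero. It defines an element $P\in\Psi$, and $\sigma(P)$ is the image of its principal symbol restricted to $S$.

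The operator $P$ acts on smooth elements by convolution. That is, $PQ_W(k)$ is represented by $K\otimes k$ on $U\circ W$, whose part near $v=0$ is pushed forward to a smooth kernel along morphisms that are submersive on $\{v=0\}$. Right multiplication is defined symmetrically.

## 4. The exact sequence

### The atlas

Since $[tX,tY]=t\cdot t[X,Y]$, the module $\mathcal{TF}$ is a foliation. Multiplication by $t$ is injective on vector fields, so $tX\mapsto X$ identifies $(\mathcal{TF})_{(x,0)}$ with $\mathcal F_x$.

Call a bi-submersion $V$ *pointed* if it is open in some $M\times\mathbb R^N$, with $s(y,v)=y$ and $r(y,0)=y$. Its *rescaling* is
$$\widetilde V=\{(y,v,t):(y,tv)\in V\},\qquad s(y,v,t)=(y,t),\qquad r(y,v,t)=(r(y,tv),t).$$
Over $t\ne0$ this is isomorphic to the bi-submersion $V\times\mathbb R^*$.

If $U$ is a chart, then $\widetilde U$ is given by the formula of (B1) for the fields $tX_j$. After shrinking $O$, as we always shall, it is therefore a bi-submersion of $\mathcal{TF}$ near $\{v=0,\ t=0\}$. The maps $(y,v,t)\mapsto(y,v/\lambda,\lambda t)$ cover automorphisms of $\mathcal{TF}$ and spread this property over all of $\{t=0\}$. So $\widetilde U$ is a bi-submersion.

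The *adiabatic atlas* is generated by these $\widetilde U$ and by the products $V\times\mathbb R^*$ with $V\in\mathcal U$. Composites of charts and their inverses are pointed, and rescaling commutes with these operations. Hence every member of the atlas is either such a rescaling $\widetilde V$ or a product $V\times\mathbb R^*$, with $V$ adapted to $\mathcal U$.

**Lemma 2.** *Let $W$ be adapted to the adiabatic atlas, let $s(w)=(x,0)$, and let $U$ be a chart at $x$. There is a submersive morphism from a neighbourhood of $w$ to $\widetilde U$.*

*Proof.* By (B3) it suffices to find a morphism, so we may assume $W=\widetilde V$. By (B2) there is a morphism $(y,v)\mapsto(y,\mu(y,v))$ from $V$ to $U$, defined near $(x,0)$, with $\mu(y,0)=0$. Then
$$(y,v,t)\mapsto(y,\mu(y,tv)/t,t)$$
extends smoothly across $t=0$ and is a morphism near $w$. ∎

The atlas in [AS3] consists of deformations to the normal cone along identity bisections. By definition, these are products over $t\neq0$ and locally rescalings near $t=0$. The formula just used gives local morphisms in both directions between that atlas and ours. The two atlases are thus equivalent and define the same $C^*$-algebra.

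### The evaluations

Give $M\times\mathbb R$ a product metric. For $t\ne0$, restricting kernels to the slice at $t$ respects push-forwards, products and adjoints, and does not increase $\|\cdot\|_1$. This defines $\operatorname{ev}_t:A\to I$ for $0<t\le1$. By (1) and density, $t\mapsto a_t$ is continuous on $(0,1]$.

To define $\operatorname{ev}_0$, let $w\in W$ with $s(w)=(x,0)$. Choose a local section of $s$ through $w$. Its composite with $r$ has the form $(y,t)\mapsto(\psi_t(y),t)$, with $\psi_0=\mathrm{id}$. A local morphism to a rescaled chart gives $\psi_t(y)=\exp(t\,v(y,t)\cdot X)(y)$. Thus $\partial_t\psi_t|_{t=0}$ is a local section of $\mathcal F$, and its class in $\mathcal F_x$ is
$$\nu(w):=\big[\partial_t\psi_t|_{t=0}\big]=\sum_j v_j(x,0)[X_j].$$
The first expression does not depend on the morphism, and the second does not depend on the section. So $\nu$ is well defined and invariant under morphisms. By the chain rule it is additive under composition and changes sign under inversion.

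Over $t=0$ we have $r=s$, so a kernel restricts to a density on $s^{-1}(x,0)$. For $a=Q_W(k)$ and $\xi\in\mathcal F_x^*$, put
$$a_0(x,\xi)=\int_{s^{-1}(x,0)}e^{-i\langle\xi,\nu(w)\rangle}k(w).$$
By the properties of $\nu$ and Fubini's theorem, this is a well-defined $*$-character, bounded by $\|k\|_1$.

For $a=Q_{\widetilde U}(k)$, the function $a_0$ is the Fourier transform of $k|_{t=0}$, as in [AS3]. By Lemma 2 and a partition of unity, every smooth element is a sum of such elements and of elements supported in $t\ne0$. We therefore obtain a surjection $\operatorname{ev}_0:A\to C_0(\mathcal F^*)$.

### Proof of (i)

Let $\pi$ be an irreducible representation of $A$. Functions of $t$ are central multipliers, so they act by evaluation at some $\tau\in[0,1]$. A kernel vanishing at $t=\tau$ is divisible by $t-\tau$, and is thus killed by $\pi$. We claim that $\pi$ factors through $\operatorname{ev}_\tau$.

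*Case $\tau>0$.* Choose $\chi\in C_c^\infty(\mathbb R^*)$ with $0\le\chi\le1$ and $\chi(\tau)=1$. Then
$$\pi'(Q_Vk)=\pi(Q_{V\times\mathbb R^*}(k\otimes\chi))$$
defines a $*$-representation bounded by $\|k\|_1$. It extends to $I$, and $\pi=\pi'\circ\operatorname{ev}_\tau$.

*Case $\tau=0$.* For $g\in C_c^\infty(M\times\mathbb R)$, the function $g\circ r-g\circ s$ vanishes at $t=0$. By Schur's lemma, these functions $g$ act by evaluation at a point $(x,0)$. By Hadamard's lemma, a kernel vanishing on $s^{-1}(x,0)$ is a finite sum $\sum k_j\,(g_j\circ s)$ with $g_j(x,0)=0$. So $\pi$ kills all such kernels.

Let $U$ be a chart at $x$. By Lemma 2, every smooth $a$ equals some $Q_{\widetilde U}(k)$ modulo such kernels. Hence $\pi(a)$ depends only on $k(x,\cdot,0)\in C_c^\infty(\mathbb R^n)$, which is the inverse Fourier transform of $a_0(x,\cdot)$.

Thus $\pi$ comes from an irreducible representation of the commutative convolution algebra $C_c^\infty(\mathbb R^n)$, that is, from a $*$-character $\omega$. By (1), $\omega$ is continuous for uniform convergence with fixed compact support. Choose $f_0$ with $\omega(f_0)=1$. Then $\zeta(v)=\omega(f_0(\cdot-v))$ is continuous and multiplicative, and $\omega(f)=\omega(f*f_0)=\int f\zeta$. Since $\omega$ preserves adjoints, $\zeta$ is unitary. Hence $\pi(a)=a_0(x,\xi)$ for some $\xi\in\mathcal F_x^*$. This proves the claim.

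It follows that $\|a\|=\sup_{0\le t\le1}\|a_t\|$. If $a_0=0$, then every irreducible representation of $A/\overline{tA}$ kills $a$. So $a\in\overline{tA}$, and $a_t\to0$ as $t\to0$. Therefore $\ker\operatorname{ev}_0$ embeds isometrically in $C_0((0,1],I)$. The kernels $k\otimes\chi$ with $\chi\in C_c^\infty(\mathbb R^*)$ show that the image is dense. ∎

## 5. Construction of $\beta$

### The estimate

Let $U$ be a chart. For $f\in C_c^\infty(O\times\mathbb R^n)$, put $f_\lambda(y,v)=\lambda^{-n}f(y,v/\lambda)$. This is supported in $U$ for small $\lambda>0$.

Multiplying $f(y,v)$ by a cutoff in $t$ gives a kernel on $\widetilde U$. The corresponding smooth element of $A$ has value $\hat f$ at $0$ and value $Q_U(f_t)$ at small $t>0$. Thus
$$[Q_U(f_t)]=\alpha(\hat f).\tag{2}$$
Since the evaluations commute with multiplication by functions, we also have
$$m(g)\alpha(u)=\alpha(gu)=\alpha(u)m(g)\qquad(g\in C_0(M)).\tag{3}$$

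If $f$ is supported in $U$, we can take the cutoff equal to $1$ on $[0,1]$. We then denote the resulting element by $T(f)\in A$. In particular, for any $f$ and small $\lambda$,
$$T(f_\lambda)_t=Q_U(f_{\lambda t})\quad(0<t\le1),\qquad T(f_\lambda)_0(\xi)=\hat f(\lambda\xi).$$

**Lemma 3.** *Let $g(y)=\int f(y,v)\,dv$, and let $a\in A$ be smooth. As $\lambda\to0$,*
$$\|(T(f_\lambda)-m(g))\,a\|=O(\lambda),\qquad \|a\,(T(f_\lambda)-m(g))\|=O(\lambda).$$

*Proof.* Let $a=Q_W(k)$. Lift $tX_j$ through $r$, and multiply the lift by a cutoff equal to $1$ near $\operatorname{supp}k$. By the definition of a bi-submersion, we can subtract a section of $\ker dr$ to obtain a compactly supported field $Y_j$ in $\ker ds$.

Put $\theta_v=\exp(v\cdot Y)$. For small $v$ we have $s\theta_v=s$ and $r\theta_v=\exp(tv\cdot X)\circ r$ near $\operatorname{supp}k$. View $\widetilde U\circ W$ as an open subset of $\mathbb R^n\times W$. Then $\mu(v,w)=\theta_v(w)$ is a submersive morphism to $W$ near $\{0\}\times\operatorname{supp}k$.

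Push forward along $\mu$ and substitute $\lambda v$ for $v$. For small $\lambda$ this gives $T(f_\lambda)a=Q_W(k_\lambda)$, where
$$k_\lambda(w)=\int f\big(r(\theta_{-\lambda v}w),v\big)\,k(\theta_{-\lambda v}w)\,j(\lambda v,w)\,dv.\tag{4}$$
Here the cutoff in $t$ is included in $f$, half-densities on $W$ are trivialized, and $j$ is the smooth factor that compares the half-densities. We have $j(0,w)=1$, because $\mu(0,\cdot)$ is the identity and $|dv|$ was used on both $\ker ds$ and $\ker dr$ of $\widetilde U$.

The right side of (4) is smooth in $(\lambda,w)$, including at $\lambda=0$, and is supported in a fixed compact set. Also $Q_W(k_0)=m(g)a$ in $A$. The mean value theorem and (1) give the first estimate.

For the second, use $W\circ\widetilde U$ and lift $-tX_j$ through $s$ to fields in $\ker dr$. Formula (4) then holds with first factor $f(s(w),v)$, and the same argument applies. ∎

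### Generators of $\Psi$

Let $f\in C_c^\infty(U)$ satisfy $\int f(y,v)\,dv=0$, and put $b=T(f)$. The integral $K=\int_0^1f_\tau\,d\tau/\tau$ converges to a compactly supported distribution on $U$, since pairing $f_\tau$ with a test function gives $O(\tau)$. Its Fourier transform is $p-\ell$, where
$$p(y,\eta)=\int_0^\infty\hat f(y,\lambda\eta)\frac{d\lambda}\lambda,\qquad \ell(y,\eta)=\int_1^\infty\hat f(y,\lambda\eta)\frac{d\lambda}\lambda .$$
Both functions are bounded, and $p-\ell$ is smooth. Moreover $p$ is homogeneous of degree zero, while $\ell$ and its derivatives decay rapidly at infinity. So $K$ defines an operator $P\in\Psi$ with principal symbol $p$. We call such operators *basic*.

For smooth $c\in I$,
$$Pc=\int_0^1b_\tau c\,\frac{d\tau}\tau,\qquad cP=\int_0^1c\,b_\tau\,\frac{d\tau}\tau.\tag{5}$$
Indeed, we may assume that $c=a_1$ with $a=Q_W(k)$. The part $\int_\epsilon^1$ of $K$ is smooth and acts as $\int_\epsilon^1b_\tau\,d\tau/\tau$. Pushing the remaining part of $K\otimes k$ forward along $\mu$ gives $\int_0^\epsilon k_\tau\,d\tau/\tau$ at $t=1$. This is $O(\epsilon)$ by the proof of Lemma 3.

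*The basic operators and $I$ generate $\Psi$.* To see this, choose a nonzero smooth radial function $\kappa$ with small support and $\hat\kappa\ge0$, for example a convolution square. Take $f(y,v)=g(y)\partial_j\kappa(v)$ with $g\in C_c^\infty(O)$. Then $p$ is a nonzero constant times $g(y)\eta_j/(\sum_i\eta_i^2)^{1/2}$. These functions separate the points of $S$ and have no common zero. By the Stone–Weierstrass theorem they generate $C_0(S)$.

### How the generators multiply $\alpha$

**Lemma 4.** *Let $u\in C_0(\mathcal F^*)$ and $g=u|_M$.*

(a) *For $c\in I$, we have $\alpha(u)c=m(g)c$ and $c\,\alpha(u)=c\,m(g)$.*

(b) *For basic $P$, the family $L_t=\int_t^1b_\tau\,d\tau/\tau$ is bounded. Its class $L\in I_\infty$ satisfies*
$$P\alpha(u)-L\,m(g)=\alpha(pu-\ell g)=\alpha(u)P-m(g)L .$$

*Proof.* The function $pu-\ell g=(p-\ell)u+\ell(u-g)$ lies in $C_0(\mathcal F^*)$ and depends continuously on $u$. We first take $u=\hat{f'}$, where $f'\in C_c^\infty(O'\times\mathbb R^{n'})$ for some chart $U'$. Choose a smooth $a\in A$ with $a_0=u$ and $a_t=Q_{U'}(f'_t)$ for small $t$.

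For smooth $c$, part (a) is Lemma 3 for $f'$, evaluated at $t=1$. The general case follows by linearity and density in $u$ and $c$.

For (b), use (5) and substitute $\tau=\lambda t$:
$$Pa_t-L_t\,m(g)=\int_0^1b_{\lambda t}\,a_t\,\frac{d\lambda}\lambda+\int_1^{1/t}b_{\lambda t}\,(a_t-m(g))\,\frac{d\lambda}\lambda .\tag{6}$$
Compare this with the identity of functions
$$pu-\ell g=\int_0^1\hat f(\lambda\,\cdot)\,u\,\frac{d\lambda}\lambda+\int_1^\infty\hat f(\lambda\,\cdot)\,(u-g)\,\frac{d\lambda}\lambda .\tag{7}$$
Lemma 3 gives
$$\|T(f_\lambda)a\|=O(\lambda)\quad(\lambda\to0),\qquad \|b\,(T(f'_{1/\lambda})-m(g))\|=O(1/\lambda)\quad(\lambda\to\infty).$$
Evaluating the first estimate at time $t$ and the second at time $\lambda t$ bounds the integrands of (6). Evaluating both at time $0$ bounds those of (7). So restricting all four integrals to $1/R\le\lambda\le R$ changes them by $O(1/R)$, uniformly for small $t$.

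The restricted version of (6) represents $\alpha$ of the restricted version of (7). This follows from (3), and from (2) applied to the test functions $\int_{1/R}^1f_\lambda\,d\lambda/\lambda$ and $\int_1^Rf_\lambda\,d\lambda/\lambda$. Letting $R\to\infty$, we conclude that the family (6) is bounded and represents $\alpha(pu-\ell g)$. The same argument with the factors reversed applies to $a_tP-m(g)L_t$.

Now choose $f'$ so that $g=1$ on $s(\operatorname{supp}f)$. Then $L_t\,m(g)=L_t$, so $L_t$ is bounded. The identities in (b) therefore hold for every $u=\hat{f'}$, and extend to all $u$ by linearity and density. ∎

### Proof of Proposition 1

For $h\in C_0([0,\infty))$, we want to put $\gamma(h)=\alpha(h(|\xi|))$. This makes sense when $M$ is compact, and in that case one can take $g_n=1$ below.

In general, represent $\Psi_\infty$ faithfully on a Hilbert space. Choose $g_n\in C_c(M)$ with $0\le g_n\le1$, eventually equal to $1$ on each compact set. Let $\gamma(h)$ be the strong limit of $\alpha(g_nh(|\xi|))$. By the spectral theorem the limit exists, and $\gamma$ is a $*$-homomorphism.

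Apply Lemma 4 to $u=g_nh(|\xi|)$. For large $n$, the function $g_n$ acts as the identity on $L$, $p$ and $\ell$. Hence, for $c\in I$ and basic $P$,
$$\gamma(h)c=c\,\gamma(h)=h(0)c,\tag{8}$$
$$\gamma(h)P=P\gamma(h)=h(0)L+\alpha\big(p\,h(|\xi|)-h(0)\ell\big).\tag{9}$$
These elements $c$ and $P$ generate $\Psi$, and the right sides lie in $I_\infty$. So $h\otimes P\mapsto\gamma(h)P$, for $P\in\Psi$, defines a $*$-homomorphism
$$C_0([0,\infty),\Psi)\to I_\infty .$$

By (8), it vanishes on $C_0((0,\infty),I)$. That ideal is the kernel of the surjection
$$C_0([0,\infty),\Psi)\to C_\sigma,\qquad Z\mapsto(\sigma\circ Z,Z(0)).$$
We obtain $\beta:C_\sigma\to I_\infty$. Taking $h(0)=1$ in (8) gives $\beta(e(c))=c$.

It remains to check $\beta\circ\varphi=\alpha$. By Stone–Weierstrass, the following two kinds of functions generate $C_0(\mathcal F^*)$.

- Let $u=g\,h(|\xi|)$ with $g\in C_c(M)$. Then $\varphi(u)$ is the image of $h\otimes m(g)$, and $\gamma(h)m(g)=\alpha(u)$ by (3).
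- Let $u=p\,h(|\xi|)$, where $h(0)=0$ and $p$ is the symbol of a basic operator $P$. Then $\varphi(u)$ is the image of $h\otimes P$, and $\gamma(h)P=\alpha(u)$ by (9).

This proves Proposition 1, and with it the theorem. ∎

## References

[AS1] I. Androulidakis and G. Skandalis, *The holonomy groupoid of a singular foliation*, J. reine angew. Math. 626 (2009), 1–37. arXiv:math/0612370.

[AS2] I. Androulidakis and G. Skandalis, *Pseudodifferential calculus on a singular foliation*, J. Noncommut. Geom. 5 (2011), 125–152. arXiv:0909.1342.

[AS3] I. Androulidakis and G. Skandalis, *The analytic index of elliptic pseudodifferential operators on a singular foliation*, J. K-Theory 8 (2011), 363–385. arXiv:1004.3797.

[C] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[CE] M.-D. Choi and E. G. Effros, *The completely positive lifting problem for $C^*$-algebras*, Ann. of Math. 104 (1976), 585–609.

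[CH] A. Connes and N. Higson, *Déformations, morphismes asymptotiques et $K$-théorie bivariante*, C. R. Acad. Sci. Paris Sér. I 311 (1990), 101–106.

[CS] J. Cuntz and G. Skandalis, *Mapping cones and exact sequences in $KK$-theory*, J. Operator Theory 15 (1986), 163–180.

[DS1] C. Debord and G. Skandalis, *Adiabatic groupoid, crossed product by $\mathbb R_+^*$ and pseudodifferential calculus*, Adv. Math. 257 (2014), 66–91. arXiv:1307.6320.

[DS2] C. Debord and G. Skandalis, *Pseudodifferential extensions and adiabatic deformation of smooth groupoid actions*, arXiv:1412.1998.

[DS3] C. Debord and G. Skandalis, *Lie groupoids, pseudodifferential calculus and index theory*, arXiv:1907.05258.

[Ma] V. Manuilov, *Translation invariant asymptotic homomorphisms: equivalence of two approaches in the index theory*, arXiv:math/0404546.

[MP] B. Monthubert and F. Pierrot, *Indice analytique et groupoïdes de Lie*, C. R. Acad. Sci. Paris Sér. I 325 (1997), 193–198.
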